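\documentclass[reqno,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\tv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Convergence of Particle Trajectories in Time-Dependent Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Bohmian trajectories and the Nelson diffusions of $N$ interacting bosons. We show that they converge to independent trajectories guided by the Hartree or the Gross--Pitaevskii equation, on every bounded time interval and with no assumption on the zeros of the condensate. In the mean-field regime, Coulomb interaction included, the distance between trajectories is at most of order $N^{-1/2}$, which is optimal for Bohmian trajectories. The paths of $k$ Nelson particles become independent in total variation if $k\ll\sqrt N$, and this threshold is also optimal.
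\end{abstract}

\maketitle

\section{Introduction}

The state of $N$ bosons in three dimensions is a normalized, permutation symmetric function $\psi_N\in L^2(\bR^{3N})$. It evolves according to $\psi_{N,t}=e^{-iH_Nt}\psi_N$, where
\[
H_N=\sum_{j=1}^N-\Delta_{x_j}+\sum_{i<j}V_N(x_i-x_j).
\]
In the mean-field regime $V_N=V/N$, a condensate with initial orbital $\ph$ is described at later times by the Hartree equation
\begin{equation}\label{eq:hartree}
i\partial_t\ph_t=-\Delta\ph_t+(V*|\ph_t|^2)\ph_t,\qquad\ph_0=\ph .
\end{equation}
In the Gross--Pitaevskii regime $V_N=N^2V(N\cdot)$, it is described by
\begin{equation}\label{eq:GP}
i\partial_t\ph_t=-\Delta\ph_t+8\pi a|\ph_t|^2\ph_t,\qquad\ph_0=\ph ,
\end{equation}
where $a$ is the scattering length of $V$.

These statements usually mean that the one-particle reduced density $\gamma_{N,t}$ converges to $|\ph_t\rangle\langle\ph_t|$. For \eqref{eq:hartree} this was proved by Spohn \cite{Sp} for bounded potentials and by Erd\H os and Yau \cite{EY} for the Coulomb potential. Rates were obtained in \cite{RS,KP}, and the optimal rate $1/N$ for Coulomb singularities is due to Chen, Lee and Schlein \cite{CLS}. For \eqref{eq:GP} we refer to \cite{ESY,Pi,BS}.

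Such results determine the density and the current of the gas at each time. They do not say whether an individual particle follows the streamlines of the condensate. This question has a precise meaning in Bohmian mechanics \cite{Bo} and in Nelson's stochastic mechanics \cite{Ne}, which we treat together as in \cite{Da}. Fix $\nu\ge0$ and $T>0$, and put
\[
\ell(z)=2\im z+2\nu\re z\quad(z\in\mathbb C^3),\qquad
b^N_j(t,\cdot)=\ell\Big(\frac{\nabla_j\psi_{N,t}}{\psi_{N,t}}\Big),
\]
with $b_j^N=0$ where $\psi_{N,t}=0$. A \emph{trajectory process} for $\psi_{N,t}$ is a continuous adapted process $Q=(Q_1,\dots,Q_N)$, together with a standard Brownian motion $B=(B_1,\dots,B_N)$ for the same filtration, such that the pairs $(Q_j,B_j)$ are exchangeable and, for $0\le t\le T$,
\begin{equation}\label{eq:guide}
Q_j(t)=Q_j(0)+\int_0^tb^N_j(s,Q(s))\,ds+\sqrt{2\nu}\,B_j(t),\qquad Q(t)\text{ has density }|\psi_{N,t}|^2 .
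\end{equation}
Bohm's theory is the case $\nu=0$ and Nelson's is the case $\nu=1$.

Trajectory processes exist for all states of finite energy. Indeed, $|\psi_{N,t}|^2$ solves the Fokker--Planck equation of \eqref{eq:guide} and the drift is square integrable with respect to it. One can therefore apply \cite[Theorem 8.2.1]{AGS} if $\nu=0$, or \cite{Ca} and \cite[Theorem 2.5]{Tr} if $\nu>0$, and then relabel the particles at random. Our results hold for every trajectory process, in particular for the classical Bohmian flow constructed in \cite{BDGPZ}.

The same definition applies to a solution $\ph_t$ of \eqref{eq:hartree} or \eqref{eq:GP}, with the drift $b(t,\cdot)=\ell(\nabla\ph_t/\ph_t)$. For $\ph\in H^2(\bR^3)$ the resulting process is a function $X=\Phi(X(0),B)$ of its starting point and its noise (Lemma \ref{lm:flow}). We want to compare $Q_j$ with
\[
X_j=\Phi(Q_j(0),B_j).
\]
If $\psi_N=\ph^{\otimes N}$, the paths $X_1,\dots,X_N$ are independent. We write $\cP$ for the law of $X$ on $C([0,T];\bR^3)$, $\cP_N^{(k)}$ for the law of $(Q_1,\dots,Q_k)$, and $\tv(\mu,\mu')=\sup_A|\mu(A)-\mu'(A)|$.

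The limit of Nelson diffusions in Bose gases was first studied by Morato and Ugolini \cite{MU}, in the Gross--Pitaevskii regime; see also \cite{ADU}. Albeverio, De Vecchi, Romano and Ugolini \cite{ADRU} proved convergence in total variation on path space in the mean-field regime. These works concern the ground state, which is stationary and strictly positive. For Bohmian trajectories there are results on the semiclassical limit \cite{DR,MPS}. To our knowledge, the limit $N\to\infty$ has not been established for time-dependent states in either theory. The new difficulty is that $\ph_t$ can have vortex lines and nodal surfaces. There $b$ is singular, while the one-particle density of $\psi_{N,t}$ need not vanish.

Our first two theorems concern the mean-field regime.

\begin{thm}\label{thm:path}
Let $V_N=V/N$, where $V$ is real, even and satisfies $V^2\le D(1-\Delta)$. Let $\ph\in H^2(\bR^3)$ with $\|\ph\|=1$, and let $\psi_N=\ph^{\otimes N}$.
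\begin{itemize}
\item[i)] For every $\nu\ge0$ there are $C,K$, depending only on $\nu$, $D$ and $\|\ph\|_{H^2}$, such that
\[
\bE\log\Big(1+\sqrt N\sup_{t\le T}|Q_1(t)-X_1(t)|\Big)\le Ce^{KT}.
\]
\item[ii)] Let $\nu=0$, let $V=\lambda/|x|$ with $\lambda\ne0$, and let $\ph$ be a Schwartz function. For every $T>0$ there is $c>0$ such that
\[
\liminf_{N\to\infty}\bP\Big(\sup_{t\le T}|Q_1(t)-X_1(t)|>\frac c{\sqrt N}\Big)\ge c .
\]
\end{itemize}
\end{thm}

\begin{thm}\label{thm:tv}
Make the assumptions of Theorem \ref{thm:path} and let $\nu>0$.
\begin{itemize}
\item[i)] With $C,K$ depending only on $\nu$, $D$ and $\|\ph\|_{H^2}$, we have for all $k\le N$
\[
\tv\big(\cP_N^{(k)},\cP^{\otimes k}\big)\le Ce^{KT}\Big(\frac k{\sqrt N}\Big)^{1/2}.
\]
If $|\nabla\ph_t|\le M|\ph_t|$ on $[0,T]\times\bR^3$, the bound improves to $C(1+M)e^{KT}(k/N)^{1/2}$.
\item[ii)] Write $x=(x^1,x^2,x^3)$. Let $V(x)=\lambda\cos x^1$ and let $\ph$ be proportional to $x^1e^{-|x|^2}$. For every $T>0$ and all sufficiently small $\lambda\neq0$,
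\[
\liminf_{N\to\infty}\frac{k_N}{\sqrt N}>0\quad\Longrightarrow\quad\liminf_{N\to\infty}\tv\big(\cP_N^{(k_N)},\cP^{\otimes k_N}\big)>0 .
\]
\end{itemize}
\end{thm}

For the Gross--Pitaevskii regime we put $\mathcal E(\ph)=\|\nabla\ph\|^2+4\pi a\|\ph\|_4^4$.

\begin{thm}\label{thm:GP}
Let $V_N=N^2V(N\cdot)$, where $V\in L^3(\bR^3)$ is non-negative, radial and compactly supported. Let $\ph\in H^4(\bR^3)$ with $\|\ph\|=1$, and suppose that
\[
\eps_N=\tr\big|\gamma_{N,0}-|\ph\rangle\langle\ph|\big|+\Big|\frac{\langle\psi_N,H_N\psi_N\rangle}N-\mathcal E(\ph)\Big|+\frac1N\longrightarrow0 .
\]
\begin{itemize}
\item[i)] For every $\nu\ge0$ and $T>0$ there is $C$ such that, for large $N$ and all $r>0$,
\[
\bP\Big(\sup_{t\le T}|Q_1(t)-X_1(t)|>r\big(\eps_N^{1/6}+N^{-1/9}\big)\Big)\le\frac C{\log(1+r)}+4\eps_N .
\]
\item[ii)] If $\nu>0$ and $\sup_N\||x_1|\psi_N\|<\infty$, then $\tv(\cP_N^{(k)},\cP^{\otimes k})\to0$ for all fixed $k$ and $T$.
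\end{itemize}
\end{thm}

\begin{remark}
In both regimes the law of $(Q_1(0),\dots,Q_k(0))$ converges in total variation to $(|\ph|^2)^{\otimes k}$. Hence $\cP_N^{(k)}\to\cP^{\otimes k}$ weakly for all fixed $k$ and all $\nu\ge0$.
\end{remark}

\begin{remark}
At a fixed time, the positions of $k$ mean-field particles are asymptotically independent as soon as $k\ll N$; this follows from Proposition \ref{prop:kin}. The threshold for paths is smaller because, in the example of Theorem \ref{thm:tv}, a number of particles of order $\sqrt N$ can cross a nodal plane which the limiting paths do not cross.
\end{remark}

\begin{remark}
We prove optimality of the rate $N^{-1/2}$ only for $\nu=0$, and we do not expect the exponents in Theorem \ref{thm:GP} to be optimal.
\end{remark}

The proofs reduce the comparison of trajectories to single-time bounds on the particles outside the condensate. For the pathwise estimates we use the logarithmic functional of Crippa and De Lellis \cite{CD}. To deal with the zeros of $\ph_t$, we split configuration space according to whether the condensed or the excited component of $\psi_{N,t}$ is larger. For total variation we regularize $\nabla\ph_t/\ph_t$ by the density of the excitations. In the Gross--Pitaevskii regime the excitations carry a kinetic energy of order one per particle. This energy is concentrated on close encounters, and we show that finitely many particles cannot predict their encounters from their own past.

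Section \ref{sec:stab} contains the stability estimate for \eqref{eq:guide}, and Section \ref{sec:ent} recalls some facts about relative entropy. In Section \ref{sec:upper} we prove the upper bounds, using two estimates on the kinetic energy which are deferred to Section \ref{sec:kin}. The lower bounds are proved in Section \ref{sec:lower}.

\section{Stability of the guiding equation}\label{sec:stab}

We drop the indices $N$ and $t$ when no confusion can arise, and write $w=\nabla\ph/\ph$, with $w=0$ where $\ph=0$. As in \cite{KP}, let $p_j$ be the projection $|\ph_t\rangle\langle\ph_t|$ acting on $x_j$, and let $q_j=1-p_j$. Then
\begin{equation}\label{eq:c}
p_1\psi=\ph(x_1)\,c(x_2,\dots,x_N),\qquad\|c\|^2=1-d^2,\qquad d=d_t:=\|q_1\psi\| .
\end{equation}
Note that $d_t^2\le\tr|\gamma_{N,t}-|\ph_t\rangle\langle\ph_t||$ and $|\ell(z)|\le2(1+\nu)|z|$.

\begin{lem}\label{lm:lusin}
Let $\ph\in H^2(\bR^3)$ with $\|\ph\|=1$. There is $G\ge0$ with $\int G|\ph|^2\le C\|\ph\|_{H^2}$ such that, for all $x,y\in\{\ph\ne0\}$ outside a null set,
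\[
|w(x)-w(y)|\le|x-y|\,\big(G(x)+G(y)\big).
\]
\end{lem}

\begin{proof}
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. For $u\in H^1$ and $x,y$ outside a null set,
\[
|u(x)-u(y)|\le C|x-y|\big(\mathcal M|\nabla u|(x)+\mathcal M|\nabla u|(y)\big);
\]
see the appendix of \cite{CD}. On $\{\ph\neq0\}$ put $g_n=\mathcal M|\nabla^n\ph|/|\ph|$ for $n=1,2$, so that $|w|\le g_1$ a.e. We may assume that $|\ph(x)|\le|\ph(y)|$. The identity
\[
w(x)-w(y)=\frac{\nabla\ph(x)-\nabla\ph(y)}{\ph(y)}+w(x)\,\frac{\ph(y)-\ph(x)}{\ph(y)}
\]
gives the inequality with $G=C(g_2+g_1^2)$. Since $\mathcal M$ is bounded on $L^2$, we have $\int G|\ph|^2\le C(\|\nabla^2\ph\|+\|\nabla\ph\|^2)\le C\|\ph\|_{H^2}$.
\end{proof}

In the rest of this section, $\ph_t\in C([0,T];H^2)$ solves \eqref{eq:hartree} or \eqref{eq:GP}, and $G_t$ is the corresponding function.

\begin{lem}\label{lm:flow}
There is a Borel map $\Phi$ such that every trajectory process $(X,B)$ for $\ph_t$ satisfies $X=\Phi(X(0),B)$ almost surely.
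\end{lem}

\begin{proof}
We use the argument of Yamada and Watanabe. The law of $(X(0),B)$ is the product of $|\ph|^2dx$ and Wiener measure. Given two trajectory processes, realize them with the same $(X(0),B)$ and conditionally independent given this pair. The noise cancels in $X-X'$, which is therefore absolutely continuous. By Lemma \ref{lm:lusin}, for all $\delta>0$,
\[
\bE\log\Big(1+\delta^{-1}\sup_{t\le T}|X(t)-X'(t)|\Big)\le4(1+\nu)\int_0^T\!\!\int G_t|\ph_t|^2\,dx\,dt<\infty .
\]
Letting $\delta\to0$ gives $X=X'$. Thus the conditional law of $X$ given $(X(0),B)$ is a Dirac mass, and it is the same for all trajectory processes.
\end{proof}

\begin{prop}\label{prop:stab}
Suppose that $\delta>0$ and that, for all $t\le T$,
\[
\|\ph_t\|_{H^2}+\|\nabla_1\psi_{N,t}\|\le\Lambda,\qquad d_t+\int|\psi_{N,t}|\,|\nabla_1q_1\psi_{N,t}|\le\delta .
\]
Then there is an event $A$ with $\bP(A^c)\le4d_0^2$ such that, with a universal constant $C$,
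\[
\bE\Big[\one_A\log\Big(1+\delta^{-1}\sup_{t\le T}|Q_1(t)-X_1(t)|\Big)\Big]\le C(1+\nu)\Lambda T .
\]
\end{prop}

\begin{proof}
Let $\cG_t$ be the event that $|q_1\psi|<|p_1\psi|$ at the point $Q(t)$. There $\ph_t(Q_1(t))\ne0$ and $|\psi|\le2|p_1\psi|$, while on the complement $|\psi|\le2|q_1\psi|$. By \eqref{eq:c}, for all $F\ge0$,
\begin{equation}\label{eq:good}
\bE\big[\one_{\cG_t}F(Q_1(t))\big]\le4\int F|\ph_t|^2,\qquad\bP(\cG_t^c)\le4d_t^2 .
\end{equation}
Take $A=\cG_0$. Since $B$ is independent of $Q(0)$, the law of $(Q_1(0),B_1)$ restricted to $A$ is at most four times the law of $(X(0),B)$ in Lemma \ref{lm:flow}. Hence $X_1$ solves the one-particle equation almost surely on $A$, and
\begin{equation}\label{eq:goodX}
\bE\big[\one_AF(X_1(t))\big]\le4\int F|\ph_t|^2 .
\end{equation}
On $A$, the time derivative of $\log(1+|Q_1-X_1|/\delta)$ is at most $2(1+\nu)Z_t$, where
\[
Z_t=\frac{|(\nabla_1\psi/\psi)(Q)-w(X_1)|}{\delta+|Q_1-X_1|}.
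\]
It suffices to show that $\bE[\one_AZ_t]\le C\Lambda$. On $A\cap\cG_t$, Lemma \ref{lm:lusin} gives
\[
Z_t\le\delta^{-1}\big|(\nabla_1\psi/\psi)(Q)-w(Q_1)\big|+G_t(Q_1)+G_t(X_1).
\]
The last two terms contribute at most $C\Lambda$, by \eqref{eq:good} and \eqref{eq:goodX}. Where $\ph(x_1)\ne0$ we have
\begin{equation}\label{eq:cov}
\nabla_1\psi-w(x_1)\psi=\nabla_1q_1\psi-w(x_1)\,q_1\psi .
\end{equation}
The first term therefore contributes at most
\[
\delta^{-1}\int\Big(|\psi||\nabla_1q_1\psi|+2|w(x_1)|\,|p_1\psi|\,|q_1\psi|\Big)\le1+2\delta^{-1}\|\nabla\ph_t\|\,d_t\le3\Lambda .
\]
On $A\cap\cG_t^c$ we use the Cauchy--Schwarz inequality, \eqref{eq:good} and \eqref{eq:goodX}:
\[
\bE\big[\one_{A\cap\cG_t^c}Z_t\big]\le\delta^{-1}\,2d_t\,\big(\|\nabla_1\psi\|+2\|\nabla\ph_t\|\big)\le4\Lambda.\qedhere
\]
\end{proof}

\section{Relative entropy on path space}\label{sec:ent}

Let $H(\mu|\mu')$ denote relative entropy. We use Pinsker's inequality $\tv^2\le H/2$ and the bound
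\begin{equation}\label{eq:entineq}
\mu(A)\le\frac{H(\mu|\mu')+\log2}{\log(1/\mu'(A))}.
\end{equation}

Let $\nu>0$ and let $Y$ be a process in $\bR^n$ with $dY=\beta\,dt+\sqrt{2\nu}\,dB$, where $\beta$ is progressively measurable and square integrable. For a bounded Borel vector field $v$, let $\mu_v$ be the law of the diffusion with drift $v$, the same noise amplitude and the same initial law. By Girsanov's theorem (see \cite{Fo}),
\begin{equation}\label{eq:girs}
H(\operatorname{Law}Y\,|\,\mu_v)\le\frac1{4\nu}\,\bE\int_0^T|\beta_t-v(t,Y(t))|^2\,dt .
\end{equation}
Consequently, for every stopping time $\tau$,
\begin{equation}\label{eq:stop}
\tv(\operatorname{Law}Y,\mu_v)\le\bP(\tau<T)+\Big(\frac1{8\nu}\,\bE\int_0^{\tau\wedge T}|\beta_t-v(t,Y(t))|^2\,dt\Big)^{1/2}.
\end{equation}
To see this, continue $Y$ after $\tau$ by the strong solution with drift $v$, which exists by \cite{Ve}, and apply \eqref{eq:girs} to the modified process.

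Next, let $Q_1,\dots,Q_N$ be exchangeable paths, let $\mathcal W$ be a law on path space, and put $h_n=H(\operatorname{Law}(Q_1,\dots,Q_n)|\mathcal W^{\otimes n})$. The increment $h_{n+1}-h_n$ is the mean entropy of the conditional law of one path given $n$ others. It is non-negative and, by convexity, non-decreasing in $n$. Hence it is at most $h_N/(N-n)$. If $h_N\le C_0N$, $k\le N/4$ and $m\le N/2$, it follows that $h_k\le4C_0k$, and that the mutual information of two disjoint groups of $k$ and $m$ paths satisfies
\begin{equation}\label{eq:mutual}
h_{k+m}-h_k-h_m\le4C_0k .
\end{equation}
The left side is the entropy of the joint law of the two groups relative to the product of their laws.

\section{Proof of the upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:path} i)]
By Proposition \ref{prop:kin}, we can apply Proposition \ref{prop:stab} with $\Lambda=Ce^{KT}$ and $\delta=Ce^{KT}N^{-1/2}$. Here $d_0=0$, so $\bP(A)=1$. The claim follows from $\log(1+\sqrt Ns)\le\log(1+s/\delta)+\log(1+\sqrt N\delta)$.
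\end{proof}

For the total variation estimate we need to know how much kinetic energy sits near the zeros of $\ph$.

\begin{lem}\label{lm:nodes}
If $\ph\in H^2(\bR^3)$, $\sigma\in H^1(\bR^3)$ and $\sigma$ is locally bounded below by positive constants, then
\[
I:=\int\frac{\sigma^2}{|\ph|^2+\sigma^2}\,|\nabla\ph|^2\le C\|\ph\|_{H^2}\|\sigma\|_{H^1}.
\]
\end{lem}

\begin{proof}
It suffices to treat $u=\re\ph$ and $u=\im\ph$ separately. The function $F(u,s)=s\arctan(u/s)$ satisfies $\partial_uF=s^2/(u^2+s^2)$, $|\partial_sF|\le\pi/2$ and $|F|\le\pi s/2$ for $s>0$. Hence $F(u,\sigma)\in H^1$, and integration by parts gives
\[
\int\frac{\sigma^2|\nabla u|^2}{u^2+\sigma^2}=-\int F(u,\sigma)\Delta u-\int\partial_sF(u,\sigma)\,\nabla\sigma\cdot\nabla u\le\frac\pi2\big(\|\sigma\|\|\Delta u\|+\|\nabla\sigma\|\|\nabla u\|\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv} i)]
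At each time define
\[
\sigma(x_1)^2=\int|q_1\psi|^2\,dx_2\cdots dx_N+\frac{e^{-|x_1|^2}}N,\qquad\tilde w=\frac{\bar\ph\,\nabla\ph}{|\ph|^2+\sigma^2}.
\]
By convexity of the Dirichlet integral and Proposition \ref{prop:kin}, $\|\sigma\|_{H^1}\le Ce^{Kt}N^{-1/2}$. With $I$ as in Lemma \ref{lm:nodes}, the definitions give
\[
\|\nabla\ph-\tilde w\ph\|^2\le I,\qquad\|\tilde w(x_1)q_1\psi\|^2\le\int|\tilde w|^2\sigma^2\le I .
\]
By \eqref{eq:c},
\[
\nabla_1\psi-\tilde w(x_1)\psi=\nabla_1q_1\psi-\tilde w(x_1)q_1\psi+(\nabla\ph-\tilde w\ph)(x_1)\,c ,
\]
so the norm of this function is at most $\|\nabla_1q_1\psi\|+2\sqrt I$.

Let $\tilde w_n=\tilde w\one_{|\tilde w|\le n}$, and let $\mu_n$ be the law of the diffusion with drift $\ell(\tilde w_n)$ and initial density $|\ph|^2$. We compare both $\cP_N^{(k)}$ and $\cP^{\otimes k}$ with $\mu_n^{\otimes k}$, using \eqref{eq:stop} with $\tau=T$. This gives
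\[
\tv\big(\cP_N^{(k)},\cP^{\otimes k}\big)^2\le Ck\int_0^T\Big(\|\nabla_1\psi-\tilde w_n(x_1)\psi\|^2+\|\nabla\ph-\tilde w_n\ph\|^2\Big)dt .
\]
Since $\tilde w(x_1)\psi$ and $\tilde w\ph$ are square integrable in space and time, we can let $n\to\infty$. The right side is then bounded by $Ck\int_0^T(\|\nabla_1q_1\psi\|^2+I)\,dt$. Lemma \ref{lm:nodes} gives $I\le Ce^{Kt}N^{-1/2}$. If $|\nabla\ph_t|\le M|\ph_t|$, we use instead $I\le M^2\|\sigma\|^2\le CM^2e^{Kt}/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GP}]
Here constants may depend on $T$, $\nu$, $V$ and $\ph$, and in part ii) on $k$ and on the moment bound. Under our assumptions, the theorem of Brennecke and Schlein \cite[Theorem 1.2]{BS} states that
\[
d_t^2=1-\langle\ph_t,\gamma_{N,t}\ph_t\rangle\le C\eps_N\qquad(t\le T).
\]
The solution $\ph_t$ is continuous in $H^4$, and both $\mathcal E(\ph_t)$ and $\langle\psi_{N,t},H_N\psi_{N,t}\rangle$ are conserved. Thus Proposition \ref{prop:loc} applies at every $t\le T$ with $e=\eps_N$. It allows us to use Proposition \ref{prop:stab} with $\Lambda=C$ and $\delta=C(\eps_N^{1/6}+N^{-1/9})$. Part i) follows from Markov's inequality.

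We turn to part ii). Let $Y=(Q_1,\dots,Q_k)$, and let $\cY_t$ be the usual augmentation of its filtration. Put $R=N^{-5/9}$, choose a continuous $\chi$ with $\one_{|x|\le1}\le\chi\le\one_{|x|\le2}$, and set
\[
\theta_t=\min\Big\{1,\sum_{i\le k}\sum_{j\ne i}\chi\Big(\frac{Q_i(t)-Q_j(t)}R\Big)\Big\}.
\]
Let $\pi_t=\bE[\theta_t|\cY_t]$ be the optional projection of $\theta$. It is right-continuous because $\theta$ is bounded and continuous. For $\kappa>0$ put $\tau=\inf\{t:\pi_t>\kappa\}$.

\smallskip
\emph{Step 1: $\bP(\tau<T)\to0$ for each fixed $\kappa$.} Since $\pi_\tau\ge\kappa$ on $\{\tau<T\}$,
\begin{equation}\label{eq:tau}
\kappa\,\bP(\tau<T)\le\bP(\tau<T,\ \theta_\tau>0).
\end{equation}
Let $\mathcal W$ be the law of $\sqrt{2\nu}\,B_1$ started from a standard Gaussian point. By the Gaussian logarithmic Sobolev inequality at time zero and \eqref{eq:girs} with $v=0$,
\[
h_N\le CN\Big(\||x_1|\psi_N\|^2+\sup_{t\le T}\|\nabla_1\psi_{N,t}\|^2\Big)\le CN .
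\]
Split $\{k+1,\dots,N\}$ into two sets of at most $N/2$ elements. On the event in \eqref{eq:tau}, one of the first $k$ particles has at time $\tau$ a partner within distance $2R$. The partner is either among the first $k$ particles or in one of the two sets.

Under $\mathcal W^{\otimes k}$, the probability that two paths come within $2R$ before time $T$ tends to zero, because points are polar in $\bR^3$. Since $h_k\le C$, the first case has vanishing probability by \eqref{eq:entineq}.

Let $S$ be one of the two sets. We regard $\tau$ as a Borel function of $Y$. Under the product of the laws of $Y$ and $(Q_j)_{j\in S}$, the probability of a partner in $S$ at time $\tau$ is at most
\[
kN\sup_{t\le T,\,x\in\bR^3}\bP\big(|Q_1(t)-x|\le2R\big)\le CNR^2=CN^{-1/9},
\]
by the H\"older and Sobolev inequalities in $x_1$. By \eqref{eq:mutual} and \eqref{eq:entineq}, the true probability is $O(1/\log N)$. This completes Step 1.

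\smallskip
\emph{Step 2: the drift before $\tau$.} By the innovation theorem, $dY=\beta\,dt+\sqrt{2\nu}\,d\hat B$, where $\beta_i=\bE[b_i^N(t,Q(t))|\cY_t]$ and $\hat B$ is a $\cY_t$-Brownian motion. Let $w_n=w\one_{|w|\le n}$ and $U_i=b_i^N(t,Q(t))-\ell(w_n)(t,Q_i(t))$. Let $\Omega_i$ be the event that another particle is within distance $R$ of $Q_i(t)$. We have $\one_{\Omega_i}\le\theta_t$ for $i\le k$, so the conditional Cauchy--Schwarz inequality gives
\[
\big|\bE[U_i|\cY_t]\big|^2\le2\,\bE\big[\one_{\Omega_i^c}|U_i|^2\,\big|\,\cY_t\big]+2\pi_t\,\bE\big[|U_i|^2\,\big|\,\cY_t\big].
\]
For $t<\tau$ we have $\pi_t\le\kappa$. Moreover $\bE|U_i|^2\le C(1+n^2)$. With the set $\Omega$ of Proposition \ref{prop:loc},
\[
\bE\big[\one_{\Omega_i^c}|U_i|^2\big]^{1/2}\le C\Big(\|\one_{\Omega^c}\nabla_1q_1\psi\|+nd_t+\|\one_{|w|>n}\nabla\ph_t\|\Big),
\]
where we used that $\nabla\ph_t=0$ a.e.\ on $\{\ph_t=0\}$. The first two terms tend to zero as $N\to\infty$, uniformly for $t\le T$.

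We now use \eqref{eq:stop} to compare both $\cP_N^{(k)}$ and $\cP^{\otimes k}$ with $k$ diffusions of drift $\ell(w_n)$. The two initial laws merge in total variation, because $\|(1-p_1\cdots p_k)\psi_N\|^2\le kd_0^2$. With Step 1 we obtain
\[
\limsup_{N\to\infty}\tv\big(\cP_N^{(k)},\cP^{\otimes k}\big)^2\le C(1+n^2)\kappa+C\int_0^T\|\one_{|w|>n}\nabla\ph_t\|^2\,dt .
\]
We let $\kappa\to0$ and then $n\to\infty$.
\end{proof}

\section{Bounds on the kinetic energy of the excitations}\label{sec:kin}

In the mean-field regime, a bound of the following type was obtained by Mitrouskas, Petrat and Pickl \cite{MPP}. We derive the version we need from conservation of energy and the main theorem of \cite{CLS}. That theorem states that, if $V^2\le D(1-\Delta)$, $\ph\in H^1$ and $\psi_N=\ph^{\otimes N}$, then
\begin{equation}\label{eq:CLS}
\alpha_t:=\tr\big|\gamma_{N,t}-|\ph_t\rangle\langle\ph_t|\big|\le\frac{Ce^{Kt}}N ,
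\end{equation}
with $C,K$ depending only on $D$ and $\|\ph\|_{H^1}$.

\begin{prop}\label{prop:kin}
Under the assumptions of Theorem \ref{thm:path},
\[
\|\nabla_1\psi_{N,t}\|\le C,\qquad\|\ph_t\|_{H^2}\le Ce^{Kt},\qquad d_t^2+\|\nabla_1q_1\psi_{N,t}\|^2\le\frac{Ce^{Kt}}N .
\]
\end{prop}

\begin{proof}
Conservation of energy bounds $\|\nabla_1\psi_{N,t}\|$ and $\|\ph_t\|_{H^1}$ uniformly. The assumption on $V$ gives
\begin{equation}\label{eq:conv}
\|V*(fg)\|_\infty\le C\|f\|_{H^1}\|g\| .
\end{equation}
Hence $\|(V*|\ph|^2)\ph\|_{H^2}\le C\|\ph\|_{H^1}^2\|\ph\|_{H^2}$, and Gronwall's lemma bounds $\|\ph_t\|_{H^2}$.

Write $V_{ij}=V(x_i-x_j)$, $\langle\,\cdot\,\rangle=\langle\psi,\cdot\,\psi\rangle$, $W=V*|\ph_t|^2$ and $\xi=\|\nabla_1q_1\psi\|$. We have $\|V_{12}p_1\|+\|W\|_\infty\le C$ and $d^2\le\alpha_t$. By conservation of both energies,
\begin{equation}\label{eq:energy}
\|\nabla_1\psi\|^2+\tfrac12\langle V_{12}\rangle=\|\nabla\ph_t\|^2+\tfrac12\langle\ph_t,W\ph_t\rangle+O(1/N).
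\end{equation}
A bounded operator of the form $pJq$ has zero expectation in $\ph_t$, so $|\langle p_1J_1q_1\rangle|\le\|pJq\|\alpha_t$. Taking $J=-\Delta$, we find
\begin{equation}\label{eq:kinexp}
\|\nabla_1\psi\|^2=\xi^2+\|\nabla\ph_t\|^2+O\big(\alpha_t\|\ph_t\|_{H^2}\big).
\end{equation}

For the potential energy put $P=p_1p_2$. First, $\langle PV_{12}P\rangle=\langle\ph_t,W\ph_t\rangle+O(d^2)$. Second, $1-P=q_1+p_1q_2$ gives
\[
|\langle(1-P)V_{12}(1-P)\rangle|\le Cd\,(\xi+d).
\]
Third,
\[
\langle PV_{12}q_1p_2\rangle=\langle p_1W(x_1)q_1\rangle-\langle q_2p_1W(x_1)q_1q_2\rangle=O(\alpha_t),
\]
and the same holds for $\langle PV_{12}p_1q_2\rangle$. For the remaining term we symmetrize as in \cite{KP}:
\[
|\langle PV_{12}q_1q_2\rangle|\le\frac d{N-1}\Big\|\sum_{j\ge2}q_jV_{1j}p_1p_j\psi\Big\|\le Cd\,\big(N^{-1/2}+d\big).
\]
Here we expanded the square of the norm. Its diagonal terms are $O(1)$, and its off-diagonal terms are $\langle V_{1j}p_1p_jq_l\psi,V_{1l}p_1p_lq_j\psi\rangle=O(d^2)$.

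Inserting these bounds and \eqref{eq:kinexp} in \eqref{eq:energy}, we obtain $\xi^2\le Cd\,\xi+C\alpha_t\|\ph_t\|_{H^2}+C/N$. The claim follows from \eqref{eq:CLS}.
\end{proof}

In the Gross--Pitaevskii regime $\|\nabla_1q_1\psi\|$ is in general of order one. The next proposition is a quantitative form of the energy localization of Lieb and Seiringer \cite{LS}, which Pickl \cite{Pi} used for the dynamics. The proof rests on a variant of Dyson's lemma \cite{Dy}.

\begin{prop}\label{prop:loc}
Let $V_N$ be as in Theorem \ref{thm:GP}, let $\ph\in H^2$ be normalized, and let $\psi$ be symmetric and normalized, with $\langle\psi,H_N\psi\rangle/N\le\mathcal E(\ph)+e$ for some $0\le e\le1$. Put
\[
R=N^{-5/9},\qquad\Omega=\Big\{\min_{j\ge2}|x_1-x_j|\le R\Big\},\qquad\eta=d^{2/3}+N^{-2/9}.
\]
Then, for large $N$ and with $C$ depending only on $V$ and $\|\ph\|_{H^2}$,
\[
\|\one_{\Omega^c}\nabla_1q_1\psi\|+\int|\psi|\,|\nabla_1q_1\psi|\le C(e+\eta)^{1/2}.
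\]
\end{prop}

\begin{proof}
Since $V\ge0$, we have $\|\nabla_1\psi\|+\|\nabla_1q_1\psi\|\le C$. We first show that
\begin{equation}\label{eq:near}
\|\one_\Omega\nabla_1\psi\|^2+\frac12\sum_{j\ge2}\langle\psi,V_N(x_1-x_j)\psi\rangle\ge4\pi a\|\ph\|_4^4-C\eta .
\end{equation}
We may assume that $a>0$. Fix $\mathbf y=(x_2,\dots,x_N)$. For $u\in H^1(\bR^3)$, let $m_j(u)$ be the mean of $u$ over the sphere $|x-x_j|=R$, and put
\[
\mathfrak a_j(u,u)=\int_{|x-x_j|<R}\Big(|\nabla u|^2+\tfrac12V_N(x-x_j)|u|^2\Big)dx .
\]
Let $f$ solve $(-\Delta+\frac12V_N(\cdot-x_j))f=0$, with $f=1-a/(N|x-x_j|)$ outside the range of the potential. Integration by parts gives $\mathfrak a_j(f,u)=4\pi a\,m_j(u)/N$, and in particular $\mathfrak a_j(f,f)\le4\pi a/N$. By the Cauchy--Schwarz inequality for $\mathfrak a_j$,
\begin{equation}\label{eq:dyson}
\mathfrak a_j(u,u)\ge\frac{4\pi a}N|m_j(u)|^2 .
\end{equation}

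Define $L$ by $NL^3=\eta$, so that $L\ge2R$ for large $N$. Let $J=J(\mathbf y)$ be the set of those $j\ge2$ for which $|x_j-x_l|>2L$ for all other $l\ge2$. The balls of radius $L$ around the $x_j$, $j\in J$, are disjoint. By \eqref{eq:dyson}, the left side of \eqref{eq:near} is at least $4\pi a[\psi]^2$, where $[\,\cdot\,]$ is the seminorm
\[
[\psi]^2=\int\frac1N\sum_{j\in J}\big|m_j(\psi(\cdot,\mathbf y))\big|^2\,d\mathbf y .
\]
Comparing the spherical mean at radius $R$ with those at radii in $[L/2,L]$, and using $\int_R^\infty s^{-2}ds=1/R$, we find
\[
|m_j(u)|^2\le C\int_{|x-x_j|<L}\Big(\frac{|\nabla u|^2}R+\frac{|u|^2}{L^3}\Big)dx .
\]
Hence $[q_1\psi]^2\le C(NR)^{-1}+Cd^2/\eta\le C\eta^2$.

By symmetry and \eqref{eq:c},
\[
[p_1\psi]^2=\frac{N-1}N\int\one_{2\in J}\,|m_2(\ph)|^2\,|c(\mathbf y)|^2\,d\mathbf y .
\]
Since $\ph$ is bounded, replacing $c$ by $p_2c=\ph(x_2)c'(x_3,\dots,x_N)$ costs $O(d)$. We have $\|c'\|^2\ge1-2d^2$. For fixed $x_3,\dots,x_N$, the set of $x_2$ with $2\notin J$ has volume at most $CNL^3=C\eta$. As a function of $x_2$, $m_2(\ph)$ differs from $\ph$ by at most $R\|\nabla\ph\|$ in $L^2$. Thus $[p_1\psi]^2=\|\ph\|_4^4+O(\eta)$, and \eqref{eq:near} follows from the triangle inequality.

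Subtracting \eqref{eq:near} from the energy bound gives
\[
\|\one_{\Omega^c}\nabla_1\psi\|^2\le\|\nabla\ph\|^2+e+C\eta .
\]
For fixed $\mathbf y$, the set $\Omega$ has volume at most $CN^{-2/3}$. The H\"older and Sobolev inequalities give
\[
\|\one_\Omega\psi\|+\|\one_\Omega\nabla_1p_1\psi\|\le CN^{-2/9}\le C\eta .
\]
Therefore
\[
\|\one_{\Omega^c}\nabla_1p_1\psi\|^2\ge\|\nabla\ph\|^2-C\eta,\qquad
|\langle\nabla_1p_1\psi,\one_{\Omega^c}\nabla_1q_1\psi\rangle|\le\|\Delta\ph\|\,d+C\eta .
\]
Expanding $\psi=p_1\psi+q_1\psi$, we conclude that $\|\one_{\Omega^c}\nabla_1q_1\psi\|^2\le e+C\eta$. Finally,
\[
\int|\psi||\nabla_1q_1\psi|\le\|\one_{\Omega^c}\nabla_1q_1\psi\|+\|\one_\Omega\psi\|\,\|\nabla_1q_1\psi\|.\qedhere
\]
\end{proof}

\section{Proof of the lower bounds}\label{sec:lower}

Both lower bounds come from the fact that the interaction changes the variance of the density fluctuations. For a bounded real function $g$ put
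\[
\bar g_t=\int g|\ph_t|^2,\qquad S_t(g)=\frac1{\sqrt N}\sum_{j=1}^N\big(g(Q_j(t))-\bar g_t\big).
\]
We use the central limit theorem of Ben Arous, Kirkpatrick and Schlein \cite{BKS}; see also \cite{BSS}. Under the assumptions of Theorem \ref{thm:path}, and for smooth $g$ with bounded derivatives, it states that $S_t(g)$ converges in law to a centered Gaussian of variance
\begin{equation}\label{eq:var}
\Sigma_t(g)=\|f_0\|^2-|\langle\ph,f_0\rangle|^2 .
\end{equation}
Here we have expressed the Bogoliubov transformation of \cite{BKS} through the adjoint of the linearized Hartree equation:
\begin{equation}\label{eq:f}
\partial_sf_s=-i\big(-\Delta+V*|\ph_s|^2\big)f_s+2\ph_s\,V*\im(\bar\ph_sf_s),\qquad f_t=(g-\bar g_t)\ph_t .
\end{equation}
By \eqref{eq:conv}, this equation is well posed in $L^2$. It implies
\begin{equation}\label{eq:dnorm}
\frac d{ds}\|f_s\|^2=4\int\re(\bar\ph_sf_s)\;V*\im(\bar\ph_sf_s).
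\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:path} ii)]
Let $\rho=|\ph|^2$, $g\in C_c^\infty(\bR^3)$ and $0\le s\le t\le1$. By \eqref{eq:conv}, $\ph_s$ and $f_s$ are bounded in every Sobolev space. Hence $\ph_s=\ph+O(t)$ and $f_s=(g-\bar g_0)\ph+O(t)$ in $H^2$. The function $u_s=\im(\bar\ph_sf_s)$ satisfies $u_t=0$ and $\partial_su_s=\re(\bar\ph_s\Delta f_s-f_s\Delta\bar\ph_s)$. Using \eqref{eq:conv} again, we get
\[
V*u_s=(s-t)\,V*\dv(\rho\nabla g)+O(t^2)\quad\text{in }L^\infty .
\]
We also have $\langle\ph_t,f_t\rangle=0$ and $\partial_s\langle\ph_s,f_s\rangle=2\int|\ph_s|^2\,V*u_s$, so $\langle\ph,f_0\rangle=O(t^2)$. From \eqref{eq:var} and \eqref{eq:dnorm},
\begin{equation}\label{eq:expand}
\Sigma_t(g)=\int(g-\bar g_t)^2|\ph_t|^2+2t^2\,\Gamma+O(t^3),\qquad\Gamma=\int(g-\bar g_0)\rho\;V*\dv(\rho\nabla g).
\end{equation}
For the Coulomb potential, $V*\dv(\rho\nabla g)=-4\pi\lambda\rho g-\nabla V*(g\nabla\rho)$. Let $g$ be a fixed bump function rescaled to a ball of radius $\eps$ around a point where $\rho>0$. The last term is then $O(\eps)$ in $L^\infty$, and
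\[
\Gamma=-4\pi\lambda\int\rho^2g^2+O(\eps^4).
\]
We fix $\eps$ so small that $\Gamma\ne0$ and that $\rho>0$ near the support of $g$.

Now fix a small $t\in(0,T]$. The solution of $\partial_sg_s+b\cdot\nabla g_s=0$ with $g_t=g$ is then smooth for $0\le s\le t$, and it is supported in a compact set on which $|\ph_s|$ is bounded below. By the continuity equation, the mean and the variance of $g_s$ under $|\ph_s|^2$ do not depend on $s$. By \eqref{eq:expand} and the classical central limit theorem, $S_t(g)$ and $S_0(g_0)$ therefore converge to different Gaussian laws.

On the other hand, $S_t(g)-S_0(g_0)=N^{-1/2}\sum_jY_j$, where
\[
Y_j=g(Q_j(t))-g_0(Q_j(0))=\int_0^t\nabla g_s(Q_j)\cdot\big(b_j^N(s,Q)-b(s,Q_j)\big)\,ds .
\]
Since $w$ is bounded on the support of $g_s$, \eqref{eq:cov} and Proposition \ref{prop:kin} give $\bE Y_1^2\le C/N$. Since $g_s(X_1(s))$ is constant in $s$, we also have $Y_1=g(Q_1(t))-g(X_1(t))$.

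If the assertion were false, $\sqrt N\,|Q_1(t)-X_1(t)|$ would tend to zero in probability along a subsequence. Then $\sqrt N\,Y_1\to0$ in probability, and also in $L^1$ because it is bounded in $L^2$. This gives $\bE|S_t(g)-S_0(g_0)|\le\sqrt N\,\bE|Y_1|\to0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv} ii)]
The solution $\ph_t$ is odd in $x^1$. Let $g=\sgn x^1$ and $g_\eps=\chi(x^1/\eps)$, where $\chi$ is smooth, odd, non-decreasing and equal to $1$ on $[1,\infty)$. On the slab $\Pi_\eps=\{|x^1|\le\eps\}$ we have
\begin{equation}\label{eq:slab}
\|\one_{\Pi_\eps}u\|^2\le2\eps\|u\|\|\nabla u\|\qquad(u\in H^1).
\end{equation}
Thus $\|\one_{\Pi_\eps}\nabla\ph_t\|^2\le C\eps$. Since $\ph_t$ vanishes at $x^1=0$, also $\|\one_{\Pi_\eps}\ph_t\|^2\le C\eps^3$.

\smallskip
\emph{Step 1: the limiting paths do not change sides.} By It\^o's formula and these two bounds, $\bE|g_\eps(X(t))-g_\eps(X(0))|\le C(\eps+\sqrt\eps)$. Hence $g(X(t))=g(X(0))$ almost surely, for each $t\le T$.

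\smallskip
\emph{Step 2: the central limit theorem holds for $g$.} The function $h=g-g_\eps$ is odd, so $php=0$ and $h=hq+qhp$ as operators. We expand the square of the sum over $j$ of the second term, as in the proof of Proposition \ref{prop:kin}, and obtain
\[
\big(\bE S_t(h)^2\big)^{1/2}\le\sqrt N\,\|h(x_1)q_1\psi\|+\|h\ph_t\|\,(1+Nd_t^2)^{1/2}.
\]
By \eqref{eq:slab} and Proposition \ref{prop:kin}, this is at most $C\sqrt\eps$, uniformly in $N$. Moreover $\Sigma_t(g_\eps)\to\Sigma_t(g)$, because \eqref{eq:f} is well posed in $L^2$. So $S_t(g)$ converges to a Gaussian of variance $\Sigma_t(g)$.

\smallskip
\emph{Step 3: the variance changes.} The solution $f_s$ with $f_t=g\ph_t$ is even in $x^1$. Hence $\langle\ph,f_0\rangle=0$, and $\bar\ph_sf_s$ is odd. With $z_s=\langle\ph_s,\sin(x^1)f_s\rangle$, formula \eqref{eq:dnorm} becomes
\begin{equation}\label{eq:z}
\Sigma_t(g)=1-4\lambda\int_0^t\re z_s\,\im z_s\,ds .
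\end{equation}
The integral depends continuously on $\lambda$. It is therefore enough to show that it is non-zero at $\lambda=0$, for some $t\le T$. In this case, with $r=s-t$,
\[
z_s=\Big\langle\ph_t,\frac{U-U^*}{2i}\,g\ph_t\Big\rangle,\qquad U=e^{-ir\Delta}e^{ix^1}e^{ir\Delta}.
\]
Writing $x=(x^1,x')$, we have $(Uu)(x)=e^{i(x^1+r)}u(x^1+2r,x')$. Consequently
\[
\im z_s=-\tfrac12\re\langle\ph_t,[U,g]\ph_t\rangle=-\re\int_{-r}^r\!\int_{\bR^2}e^{iy}\,\bar\ph_t(y-r,x')\,\ph_t(y+r,x')\,dx'\,dy .
\]
We expand the free Gaussian $\ph_t$ at $x^1=0$. As $t\to0$, uniformly for $0\le s<t$,
\[
\im z_s=\Big(\frac43\int|\partial_{x^1}\ph(0,x')|^2dx'+o(1)\Big)r^3,\qquad\re z_s\to\int\sin|x^1|\,|\ph|^2>0 .
\]
For small $t$ the integrand in \eqref{eq:z} is thus strictly negative. We fix such a $t\le T$. Then $\Sigma_t(g)\ne1=\Sigma_0(g)$ for all small $\lambda\ne0$.

\smallskip
\emph{Step 4: conclusion.} The limit laws of $S_t(g)$ and $S_0(g)$ differ. Hence there is $c>0$ with $\bP(|S_t(g)-S_0(g)|>2c)\ge c$ for all large $N$. On this event, at least $c\sqrt N$ particles satisfy $g(Q_j(t))\ne g(Q_j(0))$. By exchangeability, one of the first $k$ particles does so with probability at least
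\[
c\Big(1-\big(1-c/\sqrt N\big)^k\Big).
\]
By Step 1, the same event has probability zero under $\cP^{\otimes k}$.
\end{proof}

\end{document}
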